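\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bF}{\overline{\F}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\tS}{\tilde{S}}
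\newcommand{\eps}{\varepsilon}

\title[Dominating Martingale Measures]{Dominating Martingale Measures for General Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a semimartingale admits no arbitrage of the first kind if and only if a version of it is a true martingale under a dominating measure that keeps all admissible strategies admissible. The filtered probability space is arbitrary, the horizon is infinite, the jumps may be unbounded, and there may be countably many assets. On Skorokhod space no enlargement is needed, and the result extends to arbitrary nondominated families of semimartingale laws.
\end{abstract}

\maketitle

\section{Introduction}

By the fundamental theorem of asset pricing of Delbaen and Schachermayer \cite{DS94,DS98}, a finite dimensional semimartingale offers no free lunch with vanishing risk exactly when it is a $\sigma$-martingale under an equivalent measure. The no free lunch condition has two parts, \emph{no arbitrage} and \emph{no arbitrage of the first kind (NA1)}. Imkeller and Perkowski \cite{IP} discovered that the second part corresponds to \emph{dominating} measures. Their main theorem concerns finitely many locally bounded assets. The filtration has to come from a standard system, and the horizon has to be finite unless the prices are predictable. The conclusion is that the price process, stopped just before the two measures separate, is a local martingale.

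In this paper we remove these hypotheses, and we obtain true martingales. On the space of c\`adl\`ag paths the result takes the following form.
\begin{quote}
\emph{A semimartingale law $P$ satisfies (NA1) if and only if $P$ is absolutely continuous with respect to a martingale law under which every $P$-admissible strategy is admissible.}
\end{quote}

We now fix the setting. Let $(\Omega,\F,(\F_t)_{t\ge0},P)$ be a filtered probability space, where $(\F_t)$ is right-continuous and $\F=\vee_t\F_t$. The filtration may or may not be complete. Let $S=(S^i)_{i\in I}$ be a family of adapted, a.s.\ right-continuous processes with $S_0=0$. Properties such as being a semimartingale or being locally bounded are understood componentwise. We write $E$ for the expectation under $P$, and $X^*_t=\sup_{s\le t}|X_s|$.

A \emph{strategy} is a predictable process $H=(H^i)_{i\in I}$ whose components vanish outside a finite subset of $I$. It is \emph{simple} if $H=\sum_{j<n}F_j1_{(T_j,T_{j+1}]}$ for finite stopping times $T_0\le\dots\le T_n$ and $\F_{T_j}$-measurable $F_j$. The integral $H\cdot S$ exists if $H$ is simple, or if $S$ is a semimartingale and $H$ is $S$-integrable. We call $H$ \emph{admissible} if in addition $X^H=1+H\cdot S$ is nonnegative. Let $\A$ be the set of admissible strategies and $\A_s$ the subset of simple ones. For $\cH\subseteq\A$ put
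\[
\W(\cH)=\{X^H:H\in\cH\},\qquad \K(\cH)=\{X^H_t:H\in\cH,\ t\ge0\}.
\]

\begin{defn}
A semimartingale $S$ satisfies \emph{(NA1)} if $\K(\A)$ is bounded in probability. A process $S$ satisfies \emph{(NA1$_s$)} if $\K(\A_s)$ is bounded in probability.
\end{defn}

By stopping, one sees that these are the conditions of the same name in \cite{IP}.

\begin{defn}
A set $\cH\subseteq\A$ is \emph{fork-convex} if $\W(\cH)$ is convex, contains $1$, and is stable under \emph{switching}. The latter means that for $X,X'\in\W(\cH)$ with $X'$ strictly positive, for $s\ge0$ and for $F\in\F_s$, the process that equals $X_sX'/X'_s$ on $F\times[s,\infty)$ and $X$ elsewhere is in $\W(\cH)$.
\end{defn}

The sets $\A$, $\A_s$ and $\{0\}$ are fork-convex. A dominating measure needs some room, and we use the same enlargement as \cite{IP}:
\[
\bO=\Omega\times(0,\infty],\qquad T(\omega,u)=u,\qquad \bP=P\otimes\delta_\infty,\qquad \bF_t=\bigcap_{s>t}\F_s\otimes\sigma\big((0,r]:r\le s\big).
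\]
Processes on $\Omega$ are also regarded as processes on $\bO$. Under $\bP$, the new filtration differs from the old one only by null sets.

\begin{defn}
A \emph{dominating measure} is a probability $Q$ on $\bO$ such that $\bP\ll Q$, and such that $Q\ll\bP$ on $\bF_t\cap\{t<T\}$ for every $t$. A \emph{version} of $S$ is a family $\tS$ of $(\bF_t)$-adapted, $Q$-a.s.\ c\`adl\`ag processes with $\tS^i$ $\bP$-indistinguishable from $S^i$ for each $i$. The pair $(Q,\tS)$ is a \emph{dominating (local) martingale measure} if $\tS$ is a $Q$-(local) martingale. It \emph{preserves} $\cH\subseteq\A$ if every $H\in\cH$ is admissible for $\tS$ under $Q$.
\end{defn}

For a dominating measure, $T$ is the first zero of the density process of $\bP$ with respect to $Q$. There is a c\`adl\`ag $P$-supermartingale $Z$ with $Q(F\cap\{T>t\})=E(1_FZ_t)$ for $F\in\F_t$, and $(Z,T)$ is called the \emph{Kunita--Yoeurp decomposition} of $Q$. All versions that we construct have the form
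\begin{equation}\label{eq:version}
S^J=S^{T-}+J_T1_{[T,\infty)},\qquad\text{where}\qquad S^{T-}=S1_{[0,T)}+S_{T-}1_{[T,\infty)}
\end{equation}
and $J$ is predictable. Our first result keeps the version $S^{T-}$ of \cite{IP}.

\begin{thm}\label{thm:nojump}
Let $I$ be finite and let $S$ be a semimartingale. Then $S$ satisfies (NA1) if and only if $S^{T-}$ is a $\sigma$-martingale under some dominating measure. If moreover $S$ is locally bounded from below, then the measure can be chosen such that $S^{T-}$ is a martingale.
\end{thm}

With $S^{T-}$ one cannot go further. The examples of Section \ref{sec:motivation} show that ``$\sigma$-martingale'' cannot be replaced by ``local martingale'', that $I$ cannot be infinite, and that (NA1) cannot be replaced by (NA1$_s$). All three obstructions vanish once the price is allowed to jump at $T$, in a way that ruins no admissible investor. This is our main result.

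\begin{thm}\label{thm:main}
Let $I$ be countable and let $\cH\subseteq\A$ be fork-convex. There exists a dominating martingale measure $(Q,\tS)$ that preserves $\cH$ if and only if $S$ is a semimartingale and $\K(\cH)$ is bounded in probability. In that case one can take $\tS=S^J$, and arrange that $(\tS^i)^*_t$ has $Q$-moments of all orders for all $i$ and $t$.
\end{thm}

The choice $\cH=\A$ characterizes (NA1), without any mention of local or $\sigma$-martingales. The choice $\cH=\{0\}$ shows that \emph{every} semimartingale has a dominating martingale measure, so the condition on admissibility cannot be omitted. For locally bounded prices, countability is not needed.

\begin{thm}\label{thm:locbdd}
Let $I$ be arbitrary and let $S$ be locally bounded. Then (NA1$_s$) holds if and only if there is a dominating local martingale measure that preserves $\A_s$. In that case $S$ is a semimartingale, and (NA1) holds if and only if there is a dominating local martingale measure that preserves $\A$.
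\end{thm}

Examples \ref{ex:unc1} and \ref{ex:unc2} show that for uncountable $I$, neither the local boundedness nor the word ``local'' in the conclusion can be dropped.

Finally, let $I$ be countable, let $\Omega$ be the space of c\`adl\`ag paths in $\R^I$ that start in $0$, let $S$ be the coordinate process, and let $(\F_t)$ be its right-continuous natural filtration. A \emph{(semi)martingale law} is a probability on $\Omega$ under which $S$ is a (semi)martingale. Given a nonempty set $\cP$ of probabilities on $\Omega$, let $\A_s(\cP)$ consist of the simple strategies with $X^H\ge0$ quasi-surely (q.s.), that is, a.s.\ under every $P\in\cP$. Following \cite{BBKN}, we say that \emph{NA1($\cP$)} holds if a random variable $f\ge0$ must vanish q.s.\ whenever for every $x>0$ there is $H\in\A_s(\cP)$ with $xX^H_\infty\ge f$ q.s.

\begin{thm}\label{thm:path}
On this path space the following statements hold.
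\begin{enumerate}
\item A probability $P$ is a semimartingale law if and only if $P\ll R$ for a martingale law $R$.
\item A semimartingale law $P$ satisfies (NA1) if and only if $P\ll R$ for a martingale law $R$ under which every $P$-admissible strategy is admissible.
\item A nonempty set $\cP$ of semimartingale laws satisfies NA1($\cP$) if and only if every $P\in\cP$ is dominated by a martingale law under which every $H\in\A_s(\cP)$ is admissible.
\end{enumerate}
\end{thm}

In (3), no measurability, convexity or stability is required of $\cP$.

\subsection{Structure of the paper}
Section \ref{sec:motivation} contains the examples that lead to the form of Theorem \ref{thm:main}. In Section \ref{sec:densities} we recall how supermartingale densities are obtained, and we show how to damp them. In Section \ref{sec:construction} we construct the measures and prove Theorems \ref{thm:nojump}, \ref{thm:main} and \ref{thm:locbdd}. Section \ref{sec:path} treats path space and model uncertainty.

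\subsection{Relevant literature}
The closest work is \cite{IP}, whose statements and numbering we quote from the arXiv version. It was preceded by Ruf \cite{Ruf} for diffusions, and by Kardaras \cite{Kar10}, who works with finitely additive measures. The idea of an extra jump at $T$ is taken from Remark 4.15 of \cite{IP}. There it is carried out for one L\'evy process, and the authors expect that every supermartingale density admits such a version of $S$. We disprove this in general (Example \ref{ex:bessel}), prove it for locally bounded $S$ and densities of class (D) (Proposition \ref{prop:locbdd}), and prove it for all semimartingales after an arbitrarily small change of the density (Proposition \ref{prop:general}).

Our examples also show that some statements of \cite{IP} need correcting. Its Theorem 1.6 is formulated with (NA1$_s$), and in that form it fails, as does the implication from (NA1$_s$) to (NA1) in its Corollary 1.4 (Example \ref{ex:cantor}). The first assertion of its Theorem 1.5 fails as well (Example \ref{ex:bessel}). Theorems \ref{thm:nojump} and \ref{thm:locbdd} contain the two natural repairs of its main theorem.

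The equivalence of (NA1) with the existence of a supermartingale density is due to Karatzas and Kardaras \cite{KK}, and for fork-convex families to Rokhlin \cite{Rok}. For finitely many assets, local martingale densities were obtained by Takaoka and Schweizer \cite{TS}, see also \cite{KKS}. We use their theorem only for Theorem \ref{thm:nojump}. For infinitely many assets such densities need not exist, see Cuchiero, Klein and Teichmann \cite{CKT}.

F\"ollmer's measure \cite{Fol} of a general supermartingale requires topological assumptions; Perkowski and Ruf \cite{PR} give a detailed account. For class (D) it reduces to the measure of Dol\'eans \cite{Dol}, which exists on every space. Our construction rests on the observation that a density can always be damped into class (D). The formulas in Lemma \ref{lem:measure} and the first part of Lemma \ref{lem:girsanov} are variants of results of Yoeurp \cite{Yoe}.

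Under model uncertainty, dominating martingale measures appear in the discrete time theorem of Bouchard and Nutz \cite{BN}. In continuous time, Biagini, Bouchard, Kardaras and Nutz \cite{BBKN} characterize NA1($\cP$) on finite horizons by local martingale measures up to a lifetime, and they stress that their result needs continuous paths. We know of no earlier result of this kind for prices with jumps.

\section{Motivation}\label{sec:motivation}

We test the statement ``$S^{T-}$ is a local martingale under a dominating measure'' on four examples. The first two apply on any enlargement of the space. They use only that $P\ll Q$, and that adapted right-continuous processes which agree under $P$ also agree $Q$-a.s.\ on $[0,T)$.

\subsection*{Simple strategies}
That jumps can severely restrict simple strategies was observed by Larsen and \v{Z}itkovi\'c \cite{LZ}. We confine the jumps to a dense open set.

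\begin{ex}\label{ex:cantor}
Let $\Sigma\subset[0,1]$ be closed and nowhere dense, with Lebesgue measure $|\Sigma|>0$. Let $N^1,N^2$ be independent standard Poisson processes, and put
\[
S_t=|\Sigma\cap[0,t]|+\int_0^t1_{[0,1]\setminus\Sigma}(s)\,d(N^1-N^2)_s.
\]
This process is locally bounded. The strategies $n1_\Sigma$ show that (NA1) fails. If $S^{T-}$ were a local martingale under a dominating measure, then so would be $(1_\Sigma\cdot S^{T-})_t=|\Sigma\cap[0,t\wedge T]|$. This increasing process would then vanish, contradicting $Q(T=\infty)>0$.

Nevertheless (NA1$_s$) holds. Let $H\in\A_s$ and $X=X^H$. A jump of $N^2$ in the predictable set $\{H>X_-\}\cap(\Omega\times([0,1]\setminus\Sigma))$ would make $X$ negative, so this set is $P\otimes dt$-null. The same applies to $-H$ and $N^1$. Since $H$ and $X_-$ are left-continuous and $\Sigma$ is closed and nowhere dense, it follows that a.s.\ $|H|\le X_-$ on all of $(0,1]$. Hence $e^{-(t\wedge1)}X_t$ is a nonnegative local supermartingale, and $E(X_t)\le e$.
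\end{ex}

\subsection*{Strict local martingale densities}
The next example shows that the F\"ollmer measure of a local martingale density may be unsuitable even for continuous prices.

\begin{ex}\label{ex:bessel}
Let $Y$ be a three dimensional Bessel process with $Y_0=1$, stopped at time $1$. Let $S=Y^{-1}\cdot Y$ and $Z=1/Y$. By It\^o's formula, $ZX^H$ is a local martingale for all $H\in\A$. Let $Q\gg P$ have Kunita--Yoeurp decomposition $(Z,T)$, and let $\tau_n=\inf\{t:Y_t\le1/n\}$. From $E(Z_{\tau_n\wedge1})=1$ we get
\[
Q(\tau_n\le1,\ \tau_n<T)=nP(\tau_n\le1)\ge1-E(Z_1)>0 .
\]
These events decrease in $n$, so $\log Y$ is unbounded on $[0,1]\cap[0,T)$ with positive $Q$-probability. If a version $\tS$ were a $Q$-semimartingale, then $\log Y=\tS-\frac12[\tS]$ would hold $P$-a.s., hence $Q$-a.s.\ on $[0,T)$. But the right hand side is $Q$-a.s.\ bounded on $[0,1]$. So no version of $S$ is even a $Q$-semimartingale.
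\end{ex}

\subsection*{Unbounded jumps}
The following is a variant of Example 2.3 of \cite{DS98}.

\begin{ex}\label{ex:sigma}
Let $\tau$ be standard exponential, let $\eta$ be an independent symmetric sign, and take the right-continuous filtration generated by $\eta1_{[\tau,\infty)}$. The process
\[
S^1_t=\tau^{-1}\eta1_{\{\tau\le t\}},\qquad S^2_t=1_{\{\tau\le t\}}-t\wedge\tau
\]
is a $\sigma$-martingale, so (NA1) holds. Suppose that $S^{T-}$ is a local martingale under a dominating measure $Q$. Its second component is then a martingale, whence
\[
Q(\tau\le t,\ \tau<T)=E_Q(t\wedge\tau\wedge T)\ge t/2
\]
for small $t$. It follows that $E_Q(\tau^{-1}1_{\{\tau\le r,\,\tau<T\}})=\infty$ for all $r>0$. Since $\{t<\tau\wedge T\}$ is an atom of $\bF_t$, every stopping time $\rho$ satisfies $\rho\wedge\tau\wedge T=r\wedge\tau\wedge T$ for a constant $r$. Along a localizing sequence, $r$ is eventually positive. So the first component of $S^{T-}$ is not locally integrable, a contradiction.
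\end{ex}

\subsection*{Infinitely many assets}
Our last example is in the spirit of \cite{CKT}. It also indicates the remedy.

\begin{ex}\label{ex:infinite}
Let $\Omega=I=\{1,2,\dots\}$ and $P(\{k\})=2^{-k}$. Let $\F_t$ be trivial for $t<1$ and the power set for $t\ge1$. Put $S^i=(1_{\{i\}}-2^{-i-1})1_{[1,\infty)}$. An admissible position $h$ gives $X_1=a+\sum_ih^i1_{\{i\}}$ with $a=1-\sum_ih^i2^{-i-1}$. Evaluating at large $k$ shows that $a\ge0$. Thus $E(X_1)=2-a\le2$, and (NA1) holds. If the bounded process $S^{T-}$ were a $\sigma$-martingale under $Q$, then
\[
Q(\{i\}\times(1,\infty])=2^{-i-1}Q(T>1)\qquad\text{for all }i.
\]
Summing over $i$ gives $Q(T>1)=0$, so $Q$ is not dominating.

Now take $Q=\frac12\bP+\frac12P\otimes\delta_1$ and $J^i=-2^{-i-1}$. Then $S^J$ is a $Q$-martingale. On $\{T=1\}$ the position $h$ leads to the wealth $a\ge0$, so $\A$ is preserved.
\end{ex}

\section{Existence of supermartingale densities}\label{sec:densities}

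Every measure that we construct on $\bO$ has first marginal equivalent to $P$. We may therefore argue in the $P$-completion of the filtration, and at the end replace all processes by indistinguishable $(\F_t)$-adapted or $(\F_t)$-predictable ones; see \cite[I.1.19, I.2.17]{JS} and \cite[Appendix B]{IP}.

A \emph{density} is a c\`adl\`ag nonnegative supermartingale $Z$ with $E(Z_0)=1$ and $Z_\infty>0$. Such a process satisfies $\inf_tZ_t>0$ and $Z^*_\infty<\infty$ a.s. It is a \emph{supermartingale density for $\cH$} if $ZX^H$ is a supermartingale for all $H\in\cH$. The next lemma is Rokhlin's theorem \cite{Rok}, see also \cite[Theorem 3.1]{IP}. We include a proof because we need the bound on $Z_\infty$.

\begin{lem}\label{lem:rokhlin}
Let $\cH$ be fork-convex and let $\K(\cH)$ be bounded in probability. Then the set
\[
\K^\circ=\{g\ge0:E(g\xi)\le1\text{ for all }\xi\in\K(\cH)\}
\]
contains strictly positive elements. For each such $g$ there is a supermartingale density $Z$ for $\cH$ with $Z_\infty\ge g$.
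\end{lem}

\begin{proof}
Switching to the process $1$ shows that $\W(\cH)$ is stable under stopping at deterministic times. So $\K(\cH)$ is convex. By Yan's theorem \cite{Yan} (see \cite[Lemma 3.2]{IP}), a convex set of nonnegative random variables that is bounded in probability is bounded in $L^1$ under an equivalent measure. This gives the first claim.

Let $\W_+$ be the set of strictly positive elements of $\W(\cH)$, and define
\[
U_t=\operatorname{ess\,sup}\{E(gX'_r/X'_t\mid\F_t):X'\in\W_+,\ r\ge t\}.
\]
By stopping and by switching at time $t$, this family is directed upwards. In particular $E(U_0)\le1$. Let $X,X'\in\W_+$ and $s\le t\le r$. Switching from $X$ to $X'$ at time $t$ shows that $E(gX_tX'_r/X'_t\mid\F_s)\le X_sU_s$. By monotone convergence, $XU$ is a supermartingale. So is $XU_+$, where $U_+$ is the right limit of $U$ along the rationals. This extends to all $X\in\W(\cH)$, because $(1-\delta)X+\delta\in\W_+$ for $\delta\in(0,1)$. Finally $U_{t+}\ge E(g\mid\F_t)$ and $E(U_{0+})\le1$, so $Z=U_+/E(U_{0+})$ is as required.
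\end{proof}

If $Z$ is a supermartingale density for $\cH$, and if $D$ is adapted, c\`adl\`ag and decreasing with $D_0=1$ and $D_\infty>0$, then $DZ$ is again one. Indeed, for $X\in\W(\cH)$ and $s\le t$,
\begin{equation}\label{eq:decr}
E(D_tZ_tX_t\mid\F_s)\le D_sE(Z_tX_t\mid\F_s)\le D_sZ_sX_s.
\end{equation}
This freedom allows us to control countably many processes at once.

\begin{lem}\label{lem:damp}
Let $W^1,W^2,\dots$ be adapted c\`adl\`ag increasing processes with $W^k_0=0$ and $W^k_\infty<\infty$, and let $\eps\in(0,1)$. There exist constants $c_k$ and an adapted c\`adl\`ag decreasing process $D$ with $D_0=1$, $D_\infty>0$ and $P(D_\infty<1-\eps)<\eps$, such that
\[
D\,dW^k\le c_k\,(-dD),\qquad\text{and in particular}\qquad\int_0^\infty D\,dW^k\le c_k,
\]
for all $k$. If all $W^k$ are predictable, then so is $D$.
\end{lem}

\begin{proof}
Choose $c_k>0$ with $P(W^k_\infty/c_k>\eps2^{-k})<\eps2^{-k}$. By the Borel--Cantelli lemma, the series $K=\sum_kW^k/c_k$ a.s.\ converges uniformly. Moreover $P(K_\infty>\eps)<\eps$. Put $D=e^{-K}$. Since $-\Delta D=D(e^{\Delta K}-1)\ge D\Delta K$, we have $-dD\ge D\,dK\ge D\,dW^k/c_k$.
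\end{proof}

Since $D$ decreases, every density $Z$ satisfies
\begin{equation}\label{eq:classD}
D_tZ_t\le Z_0+\int_0^\infty D\,dZ^*.
\end{equation}
So $DZ$ is of class (D) as soon as $Z^*-Z_0$ is one of the processes $W^k$.

\section{Construction of dominating martingale measures}\label{sec:construction}

\subsection{The Kunita--Yoeurp problem in class (D)}
Let $Z$ be a density of class (D). Its Doob--Meyer decomposition is $Z=M-A$, where $M$ is a uniformly integrable martingale and $A$ is predictable and increasing with $A_0=0$. Define $Q^Z$ on $\bO$ by
\begin{equation}\label{eq:Q}
E_{Q^Z}(\xi)=E\Big(\int_{(0,\infty)}\xi(\cdot,u)\,dA_u+Z_\infty\,\xi(\cdot,\infty)\Big).
\end{equation}
We will use the following property of the enlarged filtration:
\begin{equation}\label{eq:section}
G\in\bF_t\quad\Longrightarrow\quad G\cap\{T>t\}=F\times(t,\infty],\quad\text{where }F=\{\omega:(\omega,\infty)\in G\}\in\F_t.
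\end{equation}
It holds because for every $s>t$, the $\omega$-sections of $G$ either contain $(s,\infty]$ or are disjoint from it.

\begin{lem}\label{lem:measure}
$Q=Q^Z$ is a dominating measure. Its first marginal is equivalent to $P$, and its absolutely continuous part with respect to $\bP$ has density $Z_\infty$. Let $\rho$ be a finite $(\F_t)$-stopping time, let $\eta\ge0$ be $\F_\rho$-measurable, and let $V$ be $(\F_t)$-adapted, c\`adl\`ag and increasing with $V_0=0$. Then
\begin{equation}\label{eq:formulas}
E_Q(\eta1_{\{\rho<T\}})=E(\eta Z_\rho),\qquad E_Q(V^{T-}_t)=E\Big(\int_0^tZ_s\,dV_s\Big).
\end{equation}
\end{lem}

\begin{proof}
The first marginal has the density $A_\infty+Z_\infty=M_\infty>0$, and $E(M_\infty)=1$. On $\{T=\infty\}$ we have $Q=Z_\infty\bP$, so $\bP\ll Q$. The first formula is $E(\eta(M_\infty-A_\rho))=E(\eta Z_\rho)$. Together with \eqref{eq:section}, it shows that $Q$ is dominating. Finally $V^{T-}_t=\int_0^t1_{\{s<T\}}dV_s$ has $Q$-expectation $E(\int_0^t(M_\infty-A_s)dV_s)$, and the optional projection of $M_\infty-A$ is $Z$.
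\end{proof}

\subsubsection{Stochastic calculus under $Q^Z$}
Recall that a predictable $H$ is integrable with respect to a vector semimartingale $X$ if and only if $(H1_{\{|H|\le n\}})\cdot X$ converges in the Emery topology, and that the limit is then $H\cdot X$ \cite{CMS,SC}. Recall also that a nonnegative $\sigma$-martingale with integrable initial value is a local martingale, hence a supermartingale \cite{AS}.

\begin{lem}\label{lem:integral}
Let $X$ be a finite dimensional $P$-semimartingale and let $H$ be $X$-integrable. Under $Q^Z$, the process $X^{T-}$ is a semimartingale, $H$ is $X^{T-}$-integrable, and $H\cdot X^{T-}=(H\cdot X)^{T-}$.
\end{lem}

\begin{proof}
Let $G=\sum_jg_j1_{(t_j,t_{j+1}]}$ be an elementary $(\bF_t)$-predictable process with deterministic $t_j$, and let $G'(\omega)=G(\omega,\infty)$. By \eqref{eq:section}, $G'$ is $(\F_t)$-predictable and $G\cdot X^{T-}=(G'\cdot X)^{T-}$. Hence $(G\cdot X^{T-})^*_t\le(G'\cdot X)^*_t$. The first marginal of $Q^Z$ is equivalent to $P$. So $X^{T-}$ is a semimartingale by the Bichteler--Dellacherie theorem, and $X\mapsto X^{T-}$ is continuous from the Emery topology of $P$ to that of $Q^Z$. The identity $H\cdot X^{T-}=(H\cdot X)^{T-}$ holds for elementary $H$, for bounded $H$ by the monotone class theorem, and in general by truncation.
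\end{proof}

For a semimartingale $X$ with $X_0=0$ we define
\[
\Gamma^Z(X)=Z_-\cdot X+[Z,X]=ZX-X_-\cdot Z.
\]
This makes sense for any density. We have $\Gamma^Z(H\cdot X)=H\cdot\Gamma^Z(X)$ and $\Delta\Gamma^Z(X)=Z\Delta X$. If $D$ is predictable and of finite variation, then $d(DY)=D\,dY+Y_-dD$ for every semimartingale $Y$ \cite[I.4.49]{JS}. Applied to $Y=Z$ and to $Y=ZX$, this gives
\begin{equation}\label{eq:predD}
d(DZ)=D\,dM-(D\,dA-Z_-dD),\qquad \Gamma^{DZ}(X)=D\cdot\Gamma^Z(X).
\end{equation}
The next lemma says that a jump at $T$ which removes the drift automatically respects admissibility.

\begin{lem}\label{lem:girsanov}
Let $S$ be a semimartingale and let $Z=M-A$ be a density of class (D). Let $J=(J^i)_{i\in I}$ be predictable and $A$-integrable, and assume that $\Gamma^Z(S^i)+J^i\cdot A$ is a $P$-local martingale for all $i$. Then:
\begin{enumerate}
\item $S^J$ is a $Q^Z$-local martingale;
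\item every $H\in\A$ for which $ZX^H$ is a supermartingale is admissible for $S^J$ under $Q^Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q=Q^Z$. For (1) we fix a component and drop its index. The process
\[
N=ZS+(S_-+J)\cdot A=\Gamma^Z(S)+J\cdot A+S_-\cdot M
\]
is a $P$-local martingale. Choose bounded $(\F_t)$-stopping times $\tau_n\uparrow\infty$ such that $N^{\tau_n}$ is a martingale and $\int_0^{\tau_n}(|S_-|+|J|)dA$ is integrable. Note that $\tau_n\uparrow\infty$ also $Q$-a.s. Let $s<t$, $\sigma=s\wedge\tau_n$ and $\rho=t\wedge\tau_n$. Then
\[
S^J_\rho-S^J_\sigma=S_\rho1_{\{\rho<T\}}-S_\sigma1_{\{\sigma<T\}}+(S_-+J)_T1_{\{\sigma<T\le\rho\}},
\]
and all terms are $Q$-integrable by \eqref{eq:Q} and \eqref{eq:formulas}. This increment vanishes outside $\{s<T\wedge\tau_n\}$. By \eqref{eq:section} it is therefore enough to test it against sets $F\in\F_s$ with $F\subseteq\{s<\tau_n\}$. Such sets are in $\F_\sigma$, and \eqref{eq:Q} and \eqref{eq:formulas} give
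\[
E_Q\big(1_F(S^J_\rho-S^J_\sigma)\big)=E\big(1_F(N_\rho-N_\sigma)\big)=0.
\]

For (2), let $X=X^H$. We have $ZX=Z_0+H\cdot\Gamma^Z(S)+X_-\cdot Z$. So the predictable finite variation part of the special semimartingale $1_{\{|H|\le n\}}\cdot(ZX)$ is
\[
-\big(1_{\{|H|\le n\}}(X_-+H^\top J)\big)\cdot A.
\]
It is decreasing, because $ZX$ is a supermartingale. Hence $X_-+H^\top J\ge0$ holds $P\otimes dA$-a.e. By \eqref{eq:Q}, this means that $(X_-+H^\top J)_T\ge0$ holds $Q$-a.s.\ on $\{T<\infty\}$. Now $S^J$ differs from $S^{T-}$ by a single jump. So Lemma \ref{lem:integral} shows that $H$ is $S^J$-integrable, with
\[
1+H\cdot S^J=X1_{[0,T)}+(X_-+H^\top J)_T1_{[T,\infty)}\ge0.\qedhere
\]
\end{proof}

The easy direction of Theorems \ref{thm:main} and \ref{thm:locbdd} is the following.

\begin{lem}\label{lem:easy}
If a dominating local martingale measure $(Q,\tS)$ preserves $\cH$, then $S$ is a $P$-semimartingale and $\K(\cH)$ is bounded in probability.
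\end{lem}

\begin{proof}
Semimartingales and stochastic integrals are preserved when passing from $Q$ to $\bP\ll Q$. For $H\in\cH$, the process $1+H\cdot\tS$ is a nonnegative $Q$-supermartingale that is $\bP$-indistinguishable from $X^H$. The variables $1+(H\cdot\tS)_t$ are thus bounded in $L^1(Q)$, and hence in $\bP$-probability.
\end{proof}

\subsection{The locally bounded case}
Here every density of class (D) can be used as it is.

\begin{prop}\label{prop:locbdd}
Let $I$ be arbitrary, let $S$ be locally bounded, and let $Z$ be a supermartingale density of class (D) for a set $\cH$ with $\A_s\subseteq\cH\subseteq\A$. Then $S$ is a semimartingale, and there is a predictable $J$ such that $(Q^Z,S^J)$ is a dominating local martingale measure that preserves $\cH$.
\end{prop}

\begin{proof}
Fix $i$, a bounded stopping time $\tau$, and $\delta>0$ with $\delta|S^i|\le1$ on $[0,\tau]$. Then the processes $X^\pm=1\pm\delta S^i_{\cdot\wedge\tau}$ are in $\W(\A_s)$. So $X^\pm=(ZX^\pm)/Z$ are semimartingales, and by localization so is $S^i$. Since $S^i$ is locally bounded and $Z$ is special, $\Gamma^Z(S^i)$ is special. Let $B^i$ be its predictable finite variation part. On $[0,\tau]$, the corresponding part of the supermartingale $ZX^\pm$ is $\pm\delta B^i-X^\pm_-\cdot A$. It decreases, so $\delta|dB^i|\le2\,dA$ on $[0,\tau]$. Thus $dB^i\ll dA$, and by \cite[I.3.13]{JS} there is a predictable $J^i$ with $B^i=-J^i\cdot A$. Lemma \ref{lem:girsanov} completes the proof.
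\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locbdd}]
Let $\cH$ be $\A_s$ or $\A$, and let $\K(\cH)$ be bounded in probability. Lemma \ref{lem:rokhlin} gives a supermartingale density for $\cH$. By \eqref{eq:decr}, Lemma \ref{lem:damp} and \eqref{eq:classD}, we can take it of class (D). Now apply Proposition \ref{prop:locbdd}. The converse is Lemma \ref{lem:easy}.
\end{proof}

\subsection{The general case}
With unbounded jumps, two things can go wrong: $\Gamma^Z(S^i)$ may have no drift in the canonical sense, and its drift may be singular with respect to $A$. We damp $Z$ once for each of them.

\begin{prop}\label{prop:general}
Let $I$ be countable, let $S$ be a semimartingale, let $Z$ be a supermartingale density for $\cH\subseteq\A$, and let $\eps\in(0,1/2)$. There exist an adapted c\`adl\`ag decreasing process $D$ and a predictable $J$ with the following properties.
\begin{enumerate}
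\item $DZ$ is a density of class (D), and $P(D_\infty<1-2\eps)<2\eps$.
\item $(Q^{DZ},S^J)$ is a dominating martingale measure that preserves $\cH$.
\item For each component $\tS^i$ of $S^J$ and each $t$, the variable $\exp((\tS^i)^*_t)$ is $Q^{DZ}$-integrable.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $V^i=\exp((S^i)^*)-1$. Apply Lemma \ref{lem:damp} to the processes
\[
Z^*-Z_0\qquad\text{and}\qquad\int_0^{\cdot\wedge n}Z\,dV^i,\quad i\in I,\ n\in\N.
\]
Call the result $D'$, and put $Z'=D'Z$. Then for suitable constants,
\begin{equation}\label{eq:step1}
Z'\le Z_0+c,\qquad\int_0^nZ'\,dV^i\le c_{i,n}.
\end{equation}
So $Z'=M'-A'$ is of class (D). On $[0,n]$ we have
\[
|\Delta\Gamma^{Z'}(S^i)|=Z'|\Delta S^i|\le Z'\big(2(S^i)^*_-+\Delta V^i\big)\le2(Z_0+c)(S^i)^*_-+c_{i,n}.
\]
The right hand side is increasing and locally integrable, so $\Gamma^{Z'}(S^i)$ is special \cite[I.4.23]{JS}. Let $B^i$ be its predictable finite variation part.

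\emph{Step 2.} Since $\inf_tZ'_t>0$, the predictable increasing processes
\[
\int_0^{\cdot\wedge n}\frac{|dB^i|}{Z'_-},\qquad i\in I,\ n\in\N,
\]
are finite. Lemma \ref{lem:damp} turns them into a predictable decreasing process $D''$ and constants $c'_{i,n}$. Put $D=D'D''$ and $Z''=DZ=D''Z'$. This density is of class (D), and (1) holds. By \eqref{eq:predD}, its Doob--Meyer compensator is given by $dA''=D''dA'-Z'_-dD''$, and $\Gamma^{Z''}(S^i)$ has the predictable finite variation part $D''\cdot B^i$. On $[0,n]$,
\[
D''|dB^i|\le c'_{i,n}Z'_-(-dD'')\le c'_{i,n}\,dA''.
\]
So there is a predictable $J^i$ with $D''\cdot B^i=-J^i\cdot A''$ and with $|J^i|\le c'_{i,n}$ on $(n-1,n]$.

\emph{Step 3.} By \eqref{eq:decr}, $Z''$ is a supermartingale density for $\cH$. Let $Q=Q^{Z''}$. By Lemma \ref{lem:girsanov}, $(Q,S^J)$ is a dominating local martingale measure that preserves $\cH$. From \eqref{eq:formulas}, \eqref{eq:step1} and $Z''\le Z'$ we obtain
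\[
E_Q\big((V^i)^{T-}_n\big)=E\Big(\int_0^nZ''dV^i\Big)\le c_{i,n}.
\]
Since $J^i$ is bounded on $(0,n]$, this proves (3). In particular $S^J$ is a martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:rokhlin} with Proposition \ref{prop:general}. The converse is Lemma \ref{lem:easy}.
\end{proof}

Because the damping is arbitrarily small, we obtain enough measures to determine superhedging prices. For $\xi=1$, the next result gives the infimum of their singular masses.

\begin{cor}
Let $I$ be countable, let $S$ be a semimartingale, and let $\cH$ be fork-convex with $\K(\cH)$ bounded in probability. Let $\mathcal C$ be the smallest convex, solid and closed subset of $L^0_+$ containing $\K(\cH)$. Then for every $\xi\in L^0_+$,
\[
\inf\{x>0:\xi\in x\,\mathcal C\}=\sup_{(Q,\tS)}E(g_Q\,\xi).
\]
Here $(Q,\tS)$ runs through the dominating martingale measures that preserve $\cH$, and $g_Q$ is the density of the absolutely continuous part of $Q$ with respect to $\bP$.
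\end{cor}

\begin{proof}
By the bipolar theorem of \cite{BS}, the left hand side equals $\sup_{g\in\K^\circ}E(g\xi)$. By convexity and Lemma \ref{lem:rokhlin}, it suffices to take strictly positive $g$. The proof of Lemma \ref{lem:easy} shows that $g_Q\in\K^\circ$. Conversely, for strictly positive $g\in\K^\circ$, Lemma \ref{lem:rokhlin} and Proposition \ref{prop:general} give measures with $g_Q\ge D_\infty g$, where $D_\infty\to1$ in probability as $\eps\to0$. Now apply Fatou's lemma.
\end{proof}

We next show that for uncountable $I$, Theorem \ref{thm:locbdd} cannot be improved to the form of Theorem \ref{thm:main}.

\begin{ex}\label{ex:unc1}
Let $\xi_u$, $u\in I=[1,2]$, be independent standard exponential variables. Put $S^u=(\xi_u-2)1_{[u,\infty)}$, and take the right-continuous natural filtration. An admissible strategy satisfies $H^u_u\ge0$, since $\xi_u$ is unbounded and independent of $\F_{u-}$. So all wealth processes are supermartingales, and (NA1) holds.

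Let $Q$ be a dominating measure with Kunita--Yoeurp decomposition $(Z,T)$. For all but countably many $u$ we have $Q(T=u)=0$ and $Z_u=Z_{u-}$ a.s. For such $u$ and any version $\tS$,
\[
E_Q(1_{\{T\ge u\}}\Delta\tS^u_u)=E\big(Z_{u-}(\xi_u-2)\big)=-E(Z_{u-})<0,
\]
and the integrand is integrable. Since $\{T\ge u\}\in\bF_{u-}$, the process $\tS^u$ is not a local martingale. So there is no dominating local martingale measure at all.
\end{ex}

\begin{ex}\label{ex:unc2}
Let $\kappa$ be $\F_0$-measurable with $P(\kappa=k)>0$ for all $k\in\N$, and let $\eta$ be a symmetric sign that is independent of $\F_{1-}$ and revealed at time $1$. The processes $S^f=f(\kappa)\eta1_{[1,\infty)}$, $f\in\R^\N$, are locally bounded local martingales, so (NA1) holds. For any dominating $Q$, the numbers $q_k=Q(\kappa=k,\,T>1)$ are positive. If $f(k)=1/q_k$, then no version of $S^f_1$ is $Q$-integrable.
\end{ex}

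\subsection{Versions without a jump at $T$}
We will use Theorem 2.6 of \cite{TS}: \emph{a finite dimensional semimartingale $S$ on a compact time interval satisfies (NA1) if and only if there is a strictly positive local martingale $L$ such that $LS$ is a $\sigma$-martingale.} To keep $J=0$, we may only damp $L$ by predictable processes.

\begin{proof}[Proof of Theorem \ref{thm:nojump}]
\emph{Step 1.} Assume (NA1). Choose constants $a_n>0$ so small that
\[
P\big(((a_nG1_{(n-1,n]})\cdot S)^*_\infty>2^{-n}\big)\le2^{-n}
\]
for all predictable $G$ with $|G|\le1$, and let $\phi=\sum_na_n1_{(n-1,n]}$. The series defining $\phi\cdot S$ converges in the Emery topology of the compact interval $[0,\infty]$. So $\phi\cdot S$ is a semimartingale on this interval, with no jump at $\infty$. It satisfies (NA1), because its wealth processes are wealth processes for $S$. We apply the quoted theorem after a deterministic time change, and divide by $L_0$. This gives a positive local martingale $L$ with $L_0=1$ and $L_\infty>0$, such that $\Gamma^L(\phi\cdot S)$ is a $\sigma$-martingale. Then $\Gamma^L(S)=\phi^{-1}\cdot\Gamma^L(\phi\cdot S)$ is a $\sigma$-martingale as well.

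\emph{Step 2.} Let $W$ be the predictable compensator of $L^*-1$. For $\tau_n=\inf\{t:L_t>n\}$ we have $E(W_{\tau_n})\le E(L^*_{\tau_n})\le n+1$ and $P(\tau_n=\infty)\to1$. So $W_\infty<\infty$. Let $D$ be the predictable process obtained by applying Lemma \ref{lem:damp} to a family that contains $W$. Then $E(\int D\,dL^*)=E(\int D\,dW)<\infty$, and by \eqref{eq:classD} the density $Z=DL$ is of class (D).

By \eqref{eq:predD}, $\Gamma^Z(S^i)=D\cdot\Gamma^L(S^i)$ is a $\sigma$-martingale. Choose a predictable $\psi$ with values in $(0,1]$ such that $\Gamma^Z(\psi\cdot S^i)=\psi\cdot\Gamma^Z(S^i)$ is a local martingale. By Lemma \ref{lem:girsanov} with $J=0$ and Lemma \ref{lem:integral}, $\psi\cdot(S^i)^{T-}=(\psi\cdot S^i)^{T-}$ is a $Q^Z$-local martingale. Hence $S^{T-}$ is a $Q^Z$-$\sigma$-martingale.

\emph{Step 3.} Assume that $S$ is locally bounded from below. If $S^i\ge-c$ on $[0,\tau]$, then $L(c+S^i_{\cdot\wedge\tau})$ is a nonnegative $\sigma$-martingale, hence a local martingale. Therefore $\Gamma^L(S^i)$ and $LS^i$ are local martingales. The jumps of the increasing process $L\cdot(S^i)^*$ are bounded by $|LS^i|$, so it has a predictable compensator $W^i$. We include all processes $W^i_{\cdot\wedge n}$ in the family of Step 2. Then $S^{T-}$ is a $Q^Z$-local martingale by Lemma \ref{lem:girsanov}, and \eqref{eq:formulas} gives
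\[
E_{Q^Z}\Big(\sup_{t\le n}|(S^i)^{T-}_t|\Big)\le E\Big(\int_0^nDL\,d(S^i)^*\Big)=E\Big(\int_0^nD\,dW^i\Big)<\infty.
\]
So $S^{T-}$ is a martingale.

\emph{Step 4.} Conversely, let $S^{T-}$ be a $\sigma$-martingale under a dominating measure $Q$, and let $H\in\A$. The process $X=(1+X^H)/2\ge1/2$ is the stochastic exponential $\cE(\pi\cdot S)$, where $\pi=H/(2X_-)$. Put $\pi^n=\pi1_{\{|\pi|\le n\}}$. Under $Q$, the process $Y^n=\cE(\pi^n\cdot S^{T-})$ is a $\sigma$-martingale. It is $\bP$-indistinguishable from $\cE(\pi^n\cdot S)>0$, so it is $Q$-a.s.\ nonnegative on $[0,T)$. From $T$ on it equals $Y^n_{T-}$. So it is nonnegative, and $E_Q(Y^n_t)\le1$. Therefore the set of all $Y^n_t$, for all $H$, $n$ and $t$, is bounded in $\bP$-probability. Since $\pi^n\cdot S\to\pi\cdot S$ in the Emery topology, we have $Y^n_t\to X_t$ in $\bP$-probability \cite{Eme}. This proves (NA1).
\end{proof}

\section{Relation to model uncertainty}\label{sec:path}

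We now work on the path space of Theorem \ref{thm:path}. Here the enlargement can be projected away.

\begin{lem}\label{lem:push}
Let $P$ be a semimartingale law, and let $\cH$ be fork-convex with $\K(\cH)$ bounded in $P$-probability. Then $P\ll R$ for a martingale law $R$ under which every $H\in\cH$ is admissible.
\end{lem}

\begin{proof}
Take $(Q,S^J)$ from Theorem \ref{thm:main}. Let $\Psi:\bO\to\Omega$ send $(\omega,u)$ to the path $S^J(\omega,u)$, and let $R=Q\circ\Psi^{-1}$. We have $S\circ\Psi=S^J$ and $\Psi^{-1}(\F_t)\subseteq\bF_t$, so $R$ is a martingale law. Since $\Psi(\omega,\infty)=\omega$, we also have $P=\bP\circ\Psi^{-1}\ll R$.

If $H$ is predictable and $t>0$, then $H_t(\omega)$ depends only on the restriction of $\omega$ to $[0,t)$. This is clear for the generators of the predictable $\sigma$-algebra, and it extends by the monotone class theorem. Thus $H\circ\Psi=H$ on $(0,T]$, while $S^J$ is constant from $T$ on. For bounded $H$, another monotone class argument therefore gives
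\[
(H\cdot S)\circ\Psi=(H\circ\Psi)\cdot S^J=H\cdot S^J\qquad Q\text{-a.s.},
\]
where the first integral is taken under $R$. Now let $H\in\cH$. The integrals of its truncations with respect to $S^J$ converge in the Emery topology of $Q$. Predictable integrands on $\Omega$ pull back to predictable integrands on $\bO$, so the integrals with respect to $S$ converge in the Emery topology of $R$. Hence $H$ is $S$-integrable under $R$, and $(H\cdot S)\circ\Psi=H\cdot S^J\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
The ``only if'' parts of (1) and (2) are Lemma \ref{lem:push} with $\cH=\{0\}$ and $\cH=\A$. The ``if'' parts follow as in Lemma \ref{lem:easy}.

For (3), fix $P\in\cP$. The set $\cH=\A_s(\cP)$ is fork-convex under $P$. Indeed, simple integrals are defined path by path. So switching from $X$ to $X'$ on $F\cap\{X'_s>0\}$ defines a simple strategy whose wealth is q.s.\ nonnegative.

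Assume NA1($\cP$). By Lemma \ref{lem:push}, it suffices to show that $\K(\cH)$ is bounded in $P$-probability; compare \cite[Proposition 2.1]{KP}. If it is not, there are $\delta>0$ and $H^n\in\cH$ such that the events $F_n=\{X^{H^n}_\infty\ge4^n\}$ satisfy $P(F_n)\ge\delta$. Then $F=\limsup_nF_n$ has probability at least $\delta$. For $k\ge1$ choose $m_k\ge k$ with
\[
P\Big(F\setminus\bigcup_{n=k}^{m_k}F_n\Big)\le\delta2^{-k-1}.
\]
The event $F'=\bigcap_k\bigcup_{n=k}^{m_k}F_n$ has probability at least $\delta/2$. The strategies $G^k=\sum_{n=k}^{m_k}2^{-n}H^n$ are in $\cH$, and $2^{-k}X^{G^k}_\infty\ge1_{F'}$ q.s. This contradicts NA1($\cP$).

Conversely, let $P\ll R$ as in (3). Then $E_R(X^H_\infty)\le1$ for all $H\in\A_s(\cP)$, so these nonnegative variables are bounded in $P$-probability. If $f\ge0$ can be superhedged from every $x>0$, then $\{f/x:x>0\}$ is bounded in $P$-probability, and so $f=0$ $P$-a.s. Since $P\in\cP$ was arbitrary, NA1($\cP$) holds.
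\end{proof}

\begin{rmk}
If every $S^i$ is q.s.\ bounded from below by a constant, then NA1($\cP$) already implies that $\cP$ consists of semimartingale laws. Indeed, the boundedness of $\K(\A_s(\cP))$ was proved without using this property, and one can argue with Lemma \ref{lem:rokhlin} as at the start of the proof of Proposition \ref{prop:locbdd}.
\end{rmk}

\begin{rmk}
For continuous paths, NA1($\cP$) reduces to the corresponding condition for each single $P\in\cP$, and this is the starting point of \cite{BBKN}. With jumps the reduction fails. The set consisting of the Dirac masses at the two paths $\pm1_{[1,\infty)}$ satisfies NA1($\cP$), although neither of them satisfies (NA1). By Theorem \ref{thm:nojump}, a jump at $T$ is then unavoidable. It is through this jump that the other models in $\cP$ enter the martingale law that dominates $P$.
\end{rmk}

\end{document}
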